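\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\def\RR{\mathbb R}\def\EE{\mathbb E}\def\PP{\mathbb P}
\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}\def\1{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}\ }

\begin{document}
\title{\textsc{Universal Importance Sampling for L\'evy Processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Importance sampling for a L\'evy process usually relies on an Esscher transform fitted to the payoff, and its efficiency is known only under assumptions on both the tails and the payoff. We show that for monotone payoffs no fitting and no such assumption is needed. For every real L\'evy process observed at $n$ dates, we construct one change of measure that reduces the relative second moment $V$ of every nonnegative increasing function of the path to at most $2(2n)^{C\sqrt{\log V}}$, where $C$ is an absolute constant. The same construction gives a non-asymptotic sample path large deviation formula, valid for all random walks and all increasing events. Conversely, in the worst case any algorithm needs $\exp(c\sqrt{\log V\log n})$ evaluations of the payoff. We then consider log-Lipschitz payoffs, not necessarily monotone, of a multidimensional L\'evy process with exponential moments on $[0,T]$. Here the logarithm of the required number of evaluations is exactly of order $T^{1/3}$, and an Esscher transform with a random parameter attains this order.
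\end{abstract}

\section{Introduction}
L\'evy processes are standard models for asset prices and insurance reserves. Much of the numerical work on them consists in computing $\EE G(L)$, where $L=(L_t)_{0\le t\le T}$ is the process and $G\ge0$ is a payoff. When $G$ depends on the path, Monte Carlo simulation is often the only available method. A relative error $\eta$ is reached with $V(G)/\eta^2$ paths, where $V(G)=\EE G^2/(\EE G)^2$. This number is huge for an option far out of the money, and it equals $1/p$ for an event of probability $p$. Importance sampling draws the paths from another probability $\QQ=q\,\PP$ and averages $G/q$. The quantity $V(G)$ is then replaced by
$$V_\QQ(G)=\EE[G^2/q]\,/\,(\EE G)^2 .$$
Along a family of problems with $V\to\infty$, the method is called logarithmically efficient if $V_\QQ=V^{o(1)}$.

The usual choice of $\QQ$ is an Esscher transform. For payoffs depending on $L_T$, Kawai \cite{K} tunes its parameter by stochastic approximation. Ben Alaya, Hajji and Kebaier \cite{BHK} combine this tuning with the truncation of small jumps and the statistical Romberg method, and they leave path-dependent payoffs and Euler schemes open. Their central limit theorems identify the variance of the best Esscher transform. That variance need not be small, as Glasserman and Wang \cite{GW} observed. For instance, let $L$ be a Brownian motion and $G=1+e^{L_T-T/2}$. Adding any deterministic drift $\theta\in L^2[0,T]$ gives
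$$4V_\QQ(G)\ \ge\ e^{\|\theta\|_2^2}+e^{\|\theta-1\|_2^2}\ \ge\ e^{T/4}.$$
For heavy tails the required transform does not exist at all.

Efficient methods have therefore been designed case by case. With light tails, one uses log-concavity of the payoff \cite{GHS,GT}, a list of dominating points \cite{SB}, or a subsolution of an Isaacs equation \cite{DW}. With regularly varying tails, one uses a description of the event by its large jumps \cite{CBRZ}. Samplers that need little or no knowledge of the event exist in a fixed finite dimension, under a large deviation principle \cite{BNW} or under regularity of the tails \cite{DM}. The underlying sample path large deviation principles are also specific to each class of tails \cite{M,BBRZ}. For arbitrary laws, Hahn and Klass \cite{HK} determine the logarithm of the tail of a single sum up to a constant factor.

This paper asks how much variance reduction is possible when almost nothing is known about the payoff. Suppose first that $L$ is real and is observed at $n$ equally spaced dates. We construct a single probability $\QQ$ such that
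\begin{equation}\label{main}
V_\QQ(G)\le 2\exp\bigl(C\sqrt{\log V(G)}\,\log (2n)\bigr)\quad\text{for every increasing payoff }G .
\end{equation}
The constant is absolute, the L\'evy measure is arbitrary, and $G$ is only assumed measurable. Increasing payoffs include calls on the terminal value, the average or the maximum, as well as their digital, up-and-in and down-and-out versions. Puts and ruin events are covered by changing the sign of $L$. Thus $\QQ$ is logarithmically efficient for all increasing payoffs at once, as soon as $\log V/\log^2n\to\infty$. The method of proof also gives, for every increasing event $A$,
\begin{equation}\label{ldp}
\Bigl|\sqrt{-\log\PP(A)}-\sqrt{I(A)}\Bigr|\le 6\log(2n),
\end{equation}
where $I(A)$ is the value of a variational problem that involves only the one-dimensional marginals of $L$. The square root in \eqref{main} cannot be improved by any algorithm that accesses the payoff through its values. This includes all adaptive procedures.

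We then drop monotonicity and allow any dimension and continuous monitoring. In exchange, $\log G$ is assumed Lipschitz and $L$ has exponential moments. An explicit mixture of Esscher transforms achieves $V_\QQ(G)\le\exp(CT^{1/3})$, and every algorithm needs $\exp(cT^{1/3})$ evaluations. To our knowledge, these bounds, as well as \eqref{main} and \eqref{ldp}, are new.

Section \ref{GF} fixes the notation and the cost model. Section \ref{LD} proves \eqref{ldp}. Section \ref{IS} proves \eqref{main}, gives an implementation in polynomial time, combines it with the statistical Romberg method and establishes the lower bound. Section \ref{RE} treats log-Lipschitz payoffs and Euler schemes. Section \ref{concl} lists what remains open.

\section{General Framework}\label{GF}
Let $L$ be a L\'evy process in $\RR^d$ with L\'evy measure $\nu$. A Brownian component is allowed. A payoff is a measurable function $G\ge0$ of the path with $0<\EE G<\infty$, where we write $\EE G$ for $\EE G(L)$. Densities $q$ may depend on auxiliary random variables independent of $L$.

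An \emph{algorithm} knows the law of $L$, evaluates $G$ at no more than $N$ paths, and returns a number. The paths may be chosen at random and according to the values already seen. The algorithm \emph{succeeds} on $G$ if its output lies in $[\frac12\EE G,2\EE G]$ with probability at least $3/4$. For a class $\mathcal G$ of payoffs, $N(\mathcal G)$ is the least $N$ for which some algorithm succeeds on every $G\in\mathcal G$. By Chebyshev's inequality, for any $\QQ$,
\begin{equation}\label{cheb}
N(\mathcal G)\le\bigl\lceil 16\sup\nolimits_{G\in\mathcal G}V_\QQ(G)\bigr\rceil .
\end{equation}
Lower bounds will follow from the averaging argument of Bakhvalov \cite{B}.

\begin{lemma}\label{needle}
Let $G_0$ and a finite family $(G_\omega)$ belong to $\mathcal G$, with $\EE G_\omega\ge5\,\EE G_0$ for all $\omega$. Suppose that for each path $x$, the proportion of indices $\omega$ with $G_\omega(x)\ne G_0(x)$ is at most $\pi$. Then $N(\mathcal G)\ge1/(2\pi)$.
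\end{lemma}
\begin{proof}
Choose $\omega$ uniformly, and run a successful algorithm on $G_0$ and on $G_\omega$ with the same internal randomness. With probability at least $3/4-N\pi$, the two runs coincide and the output is at most $2\EE G_0<\frac12\EE G_\omega$. Hence $3/4-N\pi\le1/4$.
\end{proof}

In Sections \ref{LD} and \ref{IS} we fix $n\ge2$ and set
$$\Lambda=\log(2n)>1,\qquad S_k=X_1+\dots+X_k=L_{kT/n}\quad(k\ge0),\qquad S=(S_1,\dots,S_n).$$
The upper bounds use only that the $X_k$ are independent and identically distributed. Paths are ordered by $x\le y$ if $x_k\le y_k$ for all $k\le n$, coordinate by coordinate. The word \emph{increasing} refers to this order, in the wide sense. We put $D(x)=\PP(S\ge x)$. Every increasing payoff satisfies
\begin{equation}\label{markov}
G(x)D(x)\le\EE G .
\end{equation}
So a density $q$ that is nearly as large as $1/D$ makes all the estimators $G/q$ small at once.

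\section{Large deviations and the concave majorant}\label{LD}
In this section $d=1$ and $\bar F_\ell(y)=\PP(S_\ell\ge y)$. A \emph{concave polygon} $g$ is a list of faces $(\ell_j,a_j)$, with positive integer lengths $\ell_j$ summing to $n$ and slopes $a_1\ge a_2\ge\cdots$. It defines a path, still denoted by $g$, whose first $\ell_1$ increments equal $a_1$, the next $\ell_2$ equal $a_2$, and so on. We set
$$c_j=-\log\bar F_{\ell_j}(a_j\ell_j),\qquad \Psi(g)=\sum_jc_j,\qquad I(A)=\inf\{\Psi(g):\ g\in A\},$$
where the infimum is over concave polygons. We call $c_j$ the cost of the $j$th face.

\begin{theorem}\label{thLD}
For every real random walk and every increasing Borel set $A\subset\RR^n$,
$$\sqrt{I(A)}-\sqrt{1+\log n}\ \le\ \sqrt{-\log\PP(S\in A)}\ \le\ \sqrt{I(A)}+6\Lambda .$$
\end{theorem}

The proof rests on two lemmas, which will be used again in Section \ref{IS}.

\subsection{Staying above a concave polygon}
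\begin{lemma}\label{above}
For every concave polygon $g$ and every $\gamma\in(0,1]$,
$$-\log D(g)\le(1+2\gamma)\Psi(g)+17\Lambda^2/\gamma .$$
\end{lemma}
\begin{proof}
We may assume that $\Psi=\Psi(g)$ is finite.

\step1 If $S_\ell\ge a\ell$, rotate $X_1,\dots,X_\ell$ cyclically so as to start at a minimum of $S_i-ai$, $0\le i<\ell$. The rotated walk stays above the line of slope $a$. As all rotations have the same law, we obtain the classical bound
$$\PP(S_i\ge ai\text{ for all }i\le\ell)\ge\bar F_\ell(a\ell)/\ell .$$
By independence, for a polygon of any total length,
\begin{equation}\label{cycle}
-\log\PP(\text{the walk stays above the polygon})\le\sum_j(c_j+\log\ell_j).
\end{equation}
If $\gamma\le1/n$, then $\sum_j\log\ell_j\le n\le1/\gamma$ and the lemma follows. Assume now that $\gamma>1/n$. We shall apply \eqref{cycle} to a higher polygon with few faces. The construction is akin to the grouping of items in bin packing \cite{FL}.

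\step2 Put $\bar c=\Lambda/\gamma\in[1,n\Lambda]$. Call a face \emph{expensive} if $c_j>\bar c$ and \emph{cheap} otherwise. There are at most $\Psi/\bar c$ expensive faces, and we keep them unchanged. For a cheap face let $u_j=c_j/\ell_j+1/n$. Then $u_j\ge1/n$ and $u_j\ell_j\le2\bar c$. The ratio of any two $u_j$ is therefore at most $2n^2\Lambda\le e^{3\Lambda}$.

Go through the cheap faces in order. The first one is a \emph{leader}. The next leader is the first later cheap face whose value $u_j$ is less than $(1+\gamma)^{-1}$ times that of the current leader. Write $\ell_i^*,a_i^*,u_i^*$, $1\le i\le m$, for the data of the leaders. Then $u_i^*$ decreases, and
$$m\le1+3\Lambda/\log(1+\gamma)\le1+6\Lambda/\gamma .$$
Group $i$ consists of leader $i$ and the subsequent cheap faces that precede the next leader. Its members satisfy $a_j\le a_i^*$ and $u_i^*\le(1+\gamma)u_j$.

Let $s_i$ be the total length of the first $i$ groups, and $s_0=s_0'=0$. Let $s_i'$ be the smallest number of the form $s_{i-1}'+k\ell_i^*$, $k\in\{0,1,\dots\}$, that is at least $s_i$. If $k=0$, then $s_i'-s_i\le s_{i-1}'-s_{i-1}$. Otherwise $s_i'-s_i<\ell_i^*$. Hence
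\begin{equation}\label{over}
0\le s_i'-s_i\le\max_{r\le i}\ell_r^*\le\min(n,\,2\bar c/u_i^*).
\end{equation}
Replace group $i$ by one face of slope $a_i^*$ and length $s_i'-s_{i-1}'$, omitted if this length is zero. Sort these faces and the expensive ones by decreasing slope, and call the result $g'$.

Fix $a\in\RR$. The cheap faces of slope at least $a$ lie in the groups whose leader has slope at least $a$. These are the first $i$ groups for some $i$, and $s_i'\ge s_i$. So $g'$ has at least as many increments in $[a,\infty)$ as $g$. Both sequences of increments are sorted, and thus $g'\ge g$ up to time $n$.

\step3 We have $\bar F_{k\ell}(ak\ell)\ge\bar F_\ell(a\ell)^k$, so the $i$th new face costs at most $u_i^*(s_i'-s_{i-1}')$. With $u_{m+1}^*=0$, summation by parts gives
$$\sum_iu_i^*(s_i'-s_{i-1}')=\sum_iu_i^*(s_i-s_{i-1})+\sum_i(u_i^*-u_{i+1}^*)(s_i'-s_i).$$
The first sum on the right is at most $(1+\gamma)(1+\sum_{\rm cheap}c_j)$. By \eqref{over} and the inequality $1-t\le-\log t$, the second is at most
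$$2\bar c\,\bigl(1+\log(u_1^*/u_m^*)\bigr)\le8\Lambda^2/\gamma .$$
Finally, $g'$ has at most $\Psi/\bar c+m$ faces, each of length at most $2n$. The logarithms of their lengths add up to at most $\gamma\Psi+\Lambda+6\Lambda^2/\gamma$. Applying \eqref{cycle} to $g'$, we get
$$-\log D(g)\le(1+2\gamma)\Psi+2+\Lambda+14\Lambda^2/\gamma ,$$
which implies the lemma.
\end{proof}

\subsection{Tilting the faces}
We now change the measure through the faces of the concave majorant of the walk. Their description by the cycles of a random permutation goes back to Spitzer \cite{Sp}; see Abramson and Pitman \cite{AP} for the path transformation and \cite{GM} for its use in simulation. We need a weighted version, which we prove.

To break ties, attach to each $X_i$ an independent uniform mark $\xi_i$. A \emph{block} is a finite sequence of marked increments. Blocks are compared by their mean increment and, in case of equality, by their mean mark. Almost surely, distinct sets of indices have distinct mean marks. The comparison is then that of the means of $X_i+\eta\xi_i$ for all small $\eta>0$, and there are no ties.

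Call a block \emph{low} if each of its proper initial segments is smaller than the block itself. This means that its perturbed partial sums stay below their chord. We use two facts.
\begin{itemize}
\item Exactly one cyclic rotation of a block is low. It starts where the centered partial sums are maximal.
\item The marked walk is, in exactly one way, a concatenation of low blocks $B_1>\dots>B_k$. The cut points are the vertices of the least concave majorant of the perturbed walk.
\end{itemize}
Letting $\eta\to0$, we see that the lengths and mean increments of the $B_j$ form a concave polygon $\hat S$ with $\hat S\ge S$.

Let $\alpha\ge1$. For $\ell\le n$, let $w_\ell>0$ be a function of $\ell$ increments with $\EE w_\ell(X_1,\dots,X_\ell)=\alpha$. Set
\begin{equation}\label{Z}
Z_\alpha=\prod_{i=1}^n\Bigl(1+\frac{\alpha-1}i\Bigr)\le e^{(\alpha-1)(1+\log n)} .
\end{equation}

\paragraph{Algorithm 1.}
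\begin{enumerate}
\item Draw a partition of $n$ from the Ewens law with parameter $\alpha$, for instance by the Chinese restaurant process \cite{P}. The probability of having $m_\ell$ parts of size $\ell$ for each $\ell$ is $Z_\alpha^{-1}\prod_\ell\alpha^{m_\ell}/(\ell^{m_\ell}m_\ell!)$.
\item For each part, of size $\ell$ say, draw an independent block with density $w_\ell/\alpha$ relative to $\ell$ independent marked increments.
\item Replace each block by its low rotation, and concatenate the blocks in decreasing order.
\end{enumerate}

\begin{lemma}\label{density}
Relative to the marked walk, the output of Algorithm 1 has density
$$q=Z_\alpha^{-1}\prod_{j=1}^k\bar w(B_j),$$
where $\bar w(B)$ is the average of $w_\ell$ over the $\ell$ rotations of a block $B$ of length $\ell$.
\end{lemma}
\begin{proof}
Condition on the partition and list the drawn blocks by increasing size. The output is a permutation of this list of $n$ increments, and the reference law is invariant under permutations. The conditional density of the output at a point $x$ is therefore the sum of the input densities over the permutations of $x$ that produce $x$. By the two facts above, there are none unless the blocks $B_j$ of $x$ have the prescribed sizes. In that case they are obtained by ordering the blocks of equal size, in $\prod_\ell m_\ell!$ ways, and by rotating each block. Their densities add up to $\prod_\ell m_\ell!\,\prod_j(\ell_j\bar w(B_j)/\alpha)$. It remains to multiply by the probability of the partition.
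\end{proof}

If $Y$ is a random variable and $\bar F(y)=\PP(Y\ge y)$, then $\PP(\bar F(Y)\le u)\le u$. Hence, for $\gamma\in(0,1]$,
\begin{equation}\label{unif}
\EE\,\bar F(Y)^{-(1-\gamma)}\le1/\gamma .
\end{equation}
We call \emph{exact weights} the choice $\alpha=1/\gamma$, with $w_\ell$ proportional to $\bar F_\ell(S_\ell)^{-(1-\gamma)}$. This is the hazard rate twisting of \cite{JS}, applied to the height of a face. By \eqref{unif}, the factor of proportionality is at least one.

\begin{proof}[Proof of Theorem \ref{thLD}]
With exact weights, Lemma \ref{density} gives $e^{(1-\gamma)\Psi(\hat S)}\le Z_{1/\gamma}\,q$. If $S\in A$, then $\hat S\in A$ and $\Psi(\hat S)\ge I(A)$. Since $\EE q=1$, we deduce from \eqref{Z} that
$$\log\PP(S\in A)\le-(1-\gamma)I(A)+(1/\gamma-1)(1+\log n),\qquad 0<\gamma<1 .$$
The left inequality is trivial if $I(A)\le1+\log n$ and immediate if $I(A)=\infty$. Otherwise it follows by taking $\gamma^2=(1+\log n)/I(A)$.

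For each polygon $g\in A$ we have $\PP(S\in A)\ge D(g)$. Lemma \ref{above} with $\gamma=\min(1,3\Lambda/\sqrt{\Psi(g)})$ gives
$$-\log D(g)\le\Psi(g)+12\Lambda\sqrt{\Psi(g)}+17\Lambda^2\le\bigl(\sqrt{\Psi(g)}+6\Lambda\bigr)^2 .$$
This proves the right inequality.
\end{proof}

\section{Importance Sampling for monotone payoffs}\label{IS}
\subsection{The universal change of measure}
\begin{theorem}\label{thIS}
Let $L$ be a L\'evy process in $\RR^d$ with independent coordinates. There is a probability $\QQ$, depending only on the law of $S$, such that every increasing payoff $G(S)$ satisfies
$$V_\QQ(G)\le2\exp\bigl(C\Lambda\sqrt{d\log V(G)}\bigr),$$
where $C$ is an absolute constant.
\end{theorem}
\begin{proof}
We allow slightly more general weights, for use in the next subsection. Let $\delta\in(0,1]$, $\gamma=\delta/3$ and $H\in(0,\infty]$. Run Algorithm 1 independently on each coordinate, with $\alpha\le15/\gamma$ and
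\begin{equation}\label{w}
w_\ell\ge\max\bigl(\bar F_\ell(S_\ell),e^{-H}\bigr)^{-(1-\gamma)} .
\end{equation}
Denote the resulting law by $\QQ_\delta$ and its density by $q$. The exact weights satisfy \eqref{w} with $H=\infty$.

\step1 Suppose that $d=1$. The right side of \eqref{w} is invariant under rotations. Thus Lemma \ref{density} and \eqref{Z} give
$$\log q\ge(1-\gamma)\min(\Psi(\hat S),H)-30\Lambda^2/\gamma .$$
Since $D(S)\ge D(\hat S)$, Lemma \ref{above} gives
$$\min(-\log D(S),H)\le(1+2\gamma)\min(\Psi(\hat S),H)+17\Lambda^2/\gamma .$$
Note that $(1-\delta)(1+2\gamma)\le1-\gamma$. With $K_\delta=\exp(141\Lambda^2/\delta)$, we obtain
\begin{equation}\label{point}
1/q\le K_\delta^d\,\max\bigl(D(S),e^{-H}\bigr)^{1-\delta} .
\end{equation}
This extends to any $d$, because $q$ and $D$ are products over the coordinates.

\step2 By \eqref{markov} and H\"older's inequality,
$$\EE[G^2D(S)^{1-\delta}]\le(\EE G)^{1-\delta}\,\EE G^{1+\delta}\le(\EE G)^2\,V(G)^\delta .$$
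Together with \eqref{point}, this yields, when $V(G)$ is finite,
\begin{equation}\label{Vdelta}
V_{\QQ_\delta}(G)\le K_\delta^d\bigl(V(G)^\delta+e^{-(1-\delta)H}V(G)\bigr),
\end{equation}
where the last term is absent if $H=\infty$.

\step3 Take exact weights and $\QQ=\frac12\PP+\sum_{j\ge1}2^{-j-1}\QQ_{1/j}$. Write $v=\log V(G)$. If $v\le d\Lambda^2$, the bound $V_\QQ(G)\le2e^v$ is enough. Otherwise, use
$$V_\QQ(G)\le2^{j+1}V_{\QQ_{1/j}}(G)\le2\exp\bigl(142\,d\Lambda^2j+v/j\bigr)$$
with $j=\lceil\sqrt{v/(d\Lambda^2)}\,\rceil$.
\end{proof}

\paragraph{Remark.} Dependent assets are covered when their logarithms are nonnegative combinations of independent L\'evy factors. Some restriction on the dependence is necessary. Indeed, if $L=(Y,-Y)$, then distinct paths are incomparable and monotonicity carries no information.

\subsection{Implementation}
The exact weights involve the laws of all the sums $S_\ell$. The law of one increment is in fact enough. We count at unit cost the operations on real numbers, uniform draws, and evaluations of the distribution and quantile functions of the coordinates of $X_1$.

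\begin{proposition}\label{impl}
In the setting of Theorem \ref{thIS}, let $H\ge1$. There is a probability $\QQ$ such that $V_\QQ(G)\le2\exp(C\Lambda\sqrt{dH})$ for all increasing $G$ with $V(G)\le e^H$. A sample of $\QQ$ and its density are computed at a cost polynomial in $n$, $H$ and $d$.
\end{proposition}
\begin{proof}
If $H\le d\Lambda^2$, take $\QQ=\PP$. Otherwise take $\delta=\Lambda\sqrt{d/H}$ in \eqref{Vdelta}. It remains to construct, for $d=1$, computable weights that satisfy \eqref{w}. We round distribution functions geometrically, as in approximate counting \cite{SVV}.

Let $J=\lceil n(H+\Lambda)\rceil$. For a random variable $Y$ in $(-\infty,\infty]$, put
$$y_j=\inf\{y\in\RR:\PP(Y>y)\le e^{-j/n}\}\quad(1\le j\le J),\qquad y_{J+1}=\infty .$$
Let $Y^\uparrow$ be the smallest $y_j\ge Y$. If exactly $j$ of these points are at most $y\in\RR$, then $\PP(Y^\uparrow>y)\le e^{-j/n}$. If moreover $j<J$, then $\PP(Y>y)>e^{-(j+1)/n}$. So
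$$\PP(Y^\uparrow>y)\le e^{1/n}\,\PP(Y>y)+e^{-J/n}\quad\text{for all }y\in\RR .$$
An inequality of this form is preserved when the same independent variable is added to both $Y^\uparrow$ and $Y$.

Define $R_0=0$ and $R_i=(R_{i-1}+X_i^\uparrow)^\uparrow$, so that $R_\ell\ge S_\ell$. At most $2n$ roundings are made. Hence, taking left limits in $y$,
$$\tilde F_\ell(y):=\PP(R_\ell\ge y)\le e^2\bigl(\bar F_\ell(y)+2ne^{-J/n}\bigr)\le15\max\bigl(\bar F_\ell(y),e^{-H}\bigr).$$
Take $\alpha=15/\gamma$ and $w_\ell$ proportional to $\tilde F_\ell(R_\ell)^{-(1-\gamma)}$. By \eqref{unif}, the factor of proportionality is at least $15$. Since $\tilde F_\ell(R_\ell)\le\tilde F_\ell(S_\ell)$, condition \eqref{w} holds.

Each $R_i$ and $X_i^\uparrow$ takes at most $J+1$ values, so the laws of the triples $(R_{i-1},X_i^\uparrow,R_i)$ are tabulated at polynomial cost. To draw a block, draw $R_\ell$ from its reweighted law. Then draw $(R_{i-1},X_i^\uparrow)$ given $R_i$ for $i=\ell,\dots,1$, and $X_i$ given $X_i^\uparrow$ by inversion. The density is computed from Lemma \ref{density}.
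\end{proof}

\subsection{The statistical Romberg method}
Let $d=1$. As in \cite{BHK}, let $L^\varepsilon$ be obtained from $L$ by removing the compensated jumps smaller than $\varepsilon<1$, and let $\sigma^2(\varepsilon)=\int_{|x|<\varepsilon}x^2\nu(dx)$. Write $S^\varepsilon$ for the sampled path. For $\varepsilon'=\varepsilon^\beta$ with $\beta\in(0,1)$, the statistical Romberg method estimates separately the means of $G(S^{\varepsilon'})$ and of $G(S^\varepsilon)-G(S^{\varepsilon'})$. Theorem \ref{thIS} applies to the first, with a constant independent of the cut-off. The next result shows that the second keeps its small variance.

\begin{corollary}
Suppose that $|G(x)-G(y)|\le(\Gamma(x)+\Gamma(y))\max_k|x_k-y_k|$ for an increasing $\Gamma\ge0$, and that $\Gamma_*=\Gamma(S^\varepsilon)+\Gamma(S^{\varepsilon'})$ is a square integrable payoff. Let $\delta\le1/2$. Let $q$ be the density of $\QQ_\delta$, with exact weights, for the pair $(S^{\varepsilon'},S^\varepsilon-S^{\varepsilon'})$. Then
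$$\EE\bigl[(G(S^\varepsilon)-G(S^{\varepsilon'}))^2/q\bigr]\le C_{\delta,T}\,K_\delta^2\,V(\Gamma_*)^{2\delta}\,(\EE\Gamma_*)^2\,\max(\sigma(\varepsilon'),\varepsilon')^2 .$$
\end{corollary}
\begin{proof}
The pair has independent coordinates, and $\Gamma_*$ is an increasing function of it. Let $\Delta=\max_k|S_k^\varepsilon-S_k^{\varepsilon'}|$. By \eqref{point}, \eqref{markov} and H\"older's inequality, the left side is at most
$$K_\delta^2(\EE\Gamma_*)^{1-\delta}\,\EE[\Gamma_*^{1+\delta}\Delta^2]\le K_\delta^2(\EE\Gamma_*)^{1-\delta}\,\|\Gamma_*\|_{1+2\delta}^{1+\delta}\,\|\Delta\|_{4+2/\delta}^2 .$$
We have $\EE\Gamma_*^{1+2\delta}\le(\EE\Gamma_*)^{1+2\delta}V(\Gamma_*)^{2\delta}$. For $j\ge2$, the $j$th cumulant of the centered variable $L_T^\varepsilon-L_T^{\varepsilon'}$ is at most $T\max(\sigma(\varepsilon'),\varepsilon')^j$ in absolute value. This bounds its even moments, and Doob's inequality bounds those of $\Delta$.
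\end{proof}

For example, let $M(x)$ be the average or the maximum of the $e^{x_k}$. The call $G=(M-K)_+$ satisfies the Lipschitz condition with $\Gamma=M\1_{M>K}$.

\subsection{Complexity Analysis}
Let $d=1$, and let $\mathcal M_H$ be the class of increasing payoffs $G(S)$ with $V(G)\le e^H$. It contains all increasing events of probability at least $e^{-H}$.

\begin{theorem}\label{thlow}
There are absolute constants $c,C>0$ such that, for $144\log n\le H\le n$,
$$\exp\bigl(c\sqrt{H\log n}\bigr)\le\sup_LN(\mathcal M_H)\le\exp\bigl(C\sqrt H\log n\bigr).$$
The supremum is over all real L\'evy processes. The lower bound holds for a compound Poisson process and indicator payoffs.
\end{theorem}
\begin{proof}
The upper bound follows from Theorem \ref{thIS} and \eqref{cheb}. For the lower bound we rescale time so that $T=n$.

\step1 Put $J=\lfloor\frac12\log_2n\rfloor$, $r=4\lfloor\frac1{12}\sqrt{H/J}\rfloor$ and $k=rJ$. The assumptions give
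$$J\ge4,\qquad r\ge4,\qquad 2^Jr\le n,\qquad 8rk\le8H/9,\qquad k\ge\sqrt{HJ}/6 .$$
Let $\tau_1<\dots<\tau_k$ be the integers $2^a(r+i)$ with $0\le a<J$ and $0\le i<r$, and let $\tau_{k+1}=2^Jr$. Set $\lambda_j=4/(\tau_{j+1}-\tau_j)$, so that $\lambda_j\tau_{j+1}\le8r$. Take
$$L_t=-\sum_{j=1}^kM^jN_j(t),$$
where the $N_j$ are independent Poisson processes with rates $\lambda_j$, and $M$ is large. For $\omega\subset\{1,\dots,k\}$, consider the increasing set
$$A_\omega=\bigl\{x:\ x_{\tau_j}>-M^j\text{ for all }j,\quad x_{\tau_{j+1}}>-M^j\text{ for all }j\in\omega\bigr\}.$$

Let $t_j=\tau_{j+1}$ if $j\in\omega$ and $t_j=\tau_j$ otherwise. This sequence is nondecreasing. If $S\in A_\omega$, then $N_j(t_j)=0$ for all $j$. The converse holds when there are fewer than $M$ jumps before time $n$, because the jumps before $t_j$ then have size at most $M^{j-1}$. With $p_0=\exp(-\sum_j\lambda_j\tau_j)$, we can therefore fix $M$ such that
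$$\tfrac12p_0e^{-4|\omega|}\le\PP(S\in A_\omega)\le p_0e^{-4|\omega|}\quad\text{for all }\omega .$$
All these probabilities are at least $\frac12e^{-8rk}\ge e^{-H}$.

\step2 Let $B$ be the union of the $A_\omega$ with $|\omega|=3k/4$. Put $G_0=\1_B$, and $G_\omega=\1_{B\cup A_\omega}$ for $|\omega|=k/2$. These payoffs belong to $\mathcal M_H$. Since $k\ge16$,
$$\EE G_\omega\ge\tfrac12p_0e^{-2k}\ge5\cdot2^kp_0e^{-3k}\ge5\,\EE G_0 .$$
Suppose that $G_\omega(x)\ne G_0(x)$. Then $x\in A_\omega\setminus B$, so the set $\{j:x_{\tau_{j+1}}>-M^j\}$ contains $\omega$ and has fewer than $3k/4$ elements. For a given $x$, this happens for a proportion at most $(3/4)^{k/2}$ of the indices $\omega$. Lemma \ref{needle} gives $N(\mathcal M_H)\ge\frac12(4/3)^{k/2}$.
\end{proof}

For $n=H$, the worst case cost of estimating a probability $p\ge e^{-H}$ is thus $\exp(H^{1/2+o(1)})$, against $e^H$ for crude Monte Carlo. In particular, no general method has a cost polynomial in $\log(1/p)$.

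\section{The randomized Esscher transform}\label{RE}
Now $L$ is a non-deterministic L\'evy process in $\RR^d$, with arbitrary dependence between its coordinates. We fix $\lambda>0$ and assume that
\begin{equation}\label{mom}
\int_{|x|>1}e^{4\lambda|x|}\,\nu(dx)<\infty .
\end{equation}
By \cite[Theorems 25.3 and 25.18]{Sato}, this is equivalent to $\EE\exp(4\lambda\sup_{t\le1}|L_t|)<\infty$. The function $\kappa(z)=\log\EE e^{z\cdot L_1}$ is then smooth for $|z|<4\lambda$. Let $\mathcal L_\lambda$ be the class of measurable functions $G>0$ of a c\`adl\`ag path such that
$$|\log G(x)-\log G(y)|\le\lambda\|x-y\|,\qquad\|x\|=\sup_{t\le T}|x_t| .$$
We let $T\to\infty$. This is the usual small noise regime, in which $G=\exp(Tf(L_{T\,\cdot}/T))$ for a Lipschitz functional $f$ on paths over $[0,1]$. In this section, constants depend only on $\lambda$ and on the law of $L_1$, and $T$ exceeds such a constant.

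\subsection{Construction and variance bound}
Let $n=2^J\in[T,2T)$, $h=T/n$ and $t_k=kh$. For $\theta=(\theta_1,\dots,\theta_n)$ with $|\theta_k|\le2\lambda$, put
$$\langle\theta,x\rangle=\sum_k\theta_k\cdot(x_{t_k}-x_{t_{k-1}}),\qquad\Phi(\theta,x)=\langle\theta,x\rangle-h\sum_k\kappa(\theta_k).$$
The Esscher transform $\PP_\theta$ has density $e^{\Phi(\theta,L)}$. Under $\PP_\theta$ the process has independent increments, and its cumulant function on $[t_{k-1},t_k]$ is $\kappa(\theta_k+\cdot)-\kappa(\theta_k)$.

We draw $\theta$ at random as a Haar series. At level $j\in\{0,\dots,J-1\}$, each dyadic interval of $n2^{-j}$ indices carries the vector $\psi$ equal to $1$ on its first half, $-1$ on its second half and $0$ elsewhere. The constant vector $1$ is added to level $0$. Put $j_0=\lfloor J/3\rfloor$ and $m=2^{j_0}$, which is of order $T^{1/3}$. At level $j$, write
$$u=j-j_0,\qquad\eta_j=2^{\lfloor u/4\rfloor}/m .$$
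Each $\psi$ receives a coefficient $c_\psi\in\RR^d$, and all scalar coordinates are independent. At level $j$, a coordinate takes the value $c\in\eta_j\ZZ\cap[-2\lambda,2\lambda]$ with probability proportional to $(1+4^u)^{-|c|/\eta_j}$. Denote by $\mathbf p$ the law of the whole family $\mathbf c$ of coefficients. Let $\Theta_k(\mathbf c)$ be the projection of $\sum_\psi c_\psi\psi(k)$ on the ball of radius $2\lambda$, and set
\begin{equation}\label{Q}
\QQ=\sum_{\mathbf c}\mathbf p(\mathbf c)\,\PP_{\Theta(\mathbf c)},\qquad q(x)=\sum_{\mathbf c}\mathbf p(\mathbf c)\,e^{\Phi(\Theta(\mathbf c),x)} .
\end{equation}

For fixed $d$, the density $q$ is computed at a cost polynomial in $T$. Indeed, let $W_I(z)$ be the mean, over the coefficients inside a dyadic interval $I$, of the product of the factors of $e^\Phi$ indexed by $I$, when the coarser terms sum to $z$. If $I'$ and $I''$ are the halves of $I$, then $W_I(z)$ is the mean of $W_{I'}(z+c)W_{I''}(z-c)$ over the coefficient $c$ of $I$. The variable $z$ ranges over the points of $\eta_0\ZZ^d$ in a cube of side $O(J)$.

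\begin{theorem}\label{thE}
Under \eqref{mom}, the probability \eqref{Q} satisfies $V_\QQ(G)\le\exp(CT^{1/3})$ for all $G\in\mathcal L_\lambda$.
\end{theorem}

Let $\mathcal K=\{\theta:\sum_{k=1}^n|\theta_k-\theta_{k+1}|\le\lambda\}$, where $\theta_{n+1}=0$. Each $\theta\in\mathcal K$ satisfies $|\theta_k|\le\lambda$. We first show that $q$ is nearly as large as the maximal likelihood over $\mathcal K$. This is a regret bound in the sense of universal coding \cite{Sh}, and the exponent $1/3$ reflects the metric entropy of functions of bounded variation \cite{BS}.

\begin{lemma}\label{regret}
For every path $x$ and every $\theta\in\mathcal K$, we have $\log q(x)\ge\Phi(\theta,x)-CT^{1/3}$.
\end{lemma}
\begin{proof}
Expand $\theta=\sum_\psi c_\psi\psi$. The coefficient of the constant vector has norm at most $\lambda$. Any other coefficient is bounded by the variation of $\theta$ on the support of $\psi$. So level $j$ has at most $C2^j$ scalar coordinates, each bounded by $\lambda$, and their absolute values add up to at most $C$.

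Round each scalar coordinate $c$ of level $j$ at random to one of its neighbors $c'$ in $\eta_j\ZZ$, without bias. Write $\mathsf E$ for the mean over these roundings. Then
$$\mathsf Ec'=c,\qquad\mathsf E|c'|=|c|,\qquad\mathsf E(c'-c)^2\le\eta_j\min(\eta_j,|c|).$$
Let $\mathbf c'$ be the rounded family and $\theta'$ its Haar sum. We have $|\theta_k'-\theta_k|\le C\sum_j\eta_j\le CT^{-1/6}$. Hence, for large $T$, $\mathbf p(\mathbf c')>0$ and $\Theta(\mathbf c')=\theta'$. The vectors $\psi$ are orthogonal, with squared norm $n2^{-j}$ at level $j$. Therefore
$$\mathsf E\sum_k|\theta_k'-\theta_k|^2\le C\sum_jn2^{-j}\min(2^j\eta_j^2,\eta_j)\le\frac{Cn}{m^2}\sum_{u\in\ZZ}\min(2^{u/2},2^{-3u/4})\le CT^{1/3}.$$
The term $\langle\theta,x\rangle$ is linear in $\theta$, and the Hessian of $\kappa$ is bounded on the ball of radius $2\lambda$. Taylor's formula gives $\mathsf E\,\Phi(\theta',x)\ge\Phi(\theta,x)-CT^{1/3}$.

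At level $j$, the normalizing constant of the law of a coordinate is at most $1+2\cdot4^{-u}$. Thus
$$-\mathsf E\log\mathbf p(\mathbf c')\le Cm\sum_{u\in\ZZ}\Bigl(2^u\log(1+2\cdot4^{-u})+2^{-u/4}\log(1+4^u)\Bigr)\le CT^{1/3}.$$
It remains to apply $\mathsf E$ to the inequality $\log q(x)\ge\log\mathbf p(\mathbf c')+\Phi(\theta',x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thE}]
Fix a path $x$ with $x_0=0$, and put $\Delta(x)=\max_k\sup_{t_{k-1}\le t\le t_k}|x_t-x_{t_{k-1}}|$.

\step1 Let $\theta$ maximize $\Phi(\cdot,x)$ on the compact convex set $\mathcal K$, and let $g_t=\EE_\theta L_t$. The derivative of $\Phi(\cdot,x)$ at $\theta$ is $\langle\cdot,x-g\rangle$, so $\theta$ also maximizes this linear form on $\mathcal K$. For a path $y$ with $y_0=0$, summation by parts shows that the maximum of $\langle\cdot,y\rangle$ on $\mathcal K$ is $\lambda\max_k|y_{t_k}|$. Hence $\langle\theta,x-g\rangle=\lambda\rho$, where $\rho=\max_k|x_{t_k}-g_{t_k}|$. It follows that
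$$\Phi(\theta,L)=\Phi(\theta,x)-\lambda\rho+\langle\theta,L-g\rangle\le\Phi(\theta,x)-\lambda\rho+\lambda\|L-g\| .$$
Since $g$ has bounded slope, we also have $\|x-L\|\le\rho+\Delta(x)+C+\|L-g\|$. The terms in $\rho$ cancel, and
$$\frac{\EE G}{G(x)}\ge\EE e^{-\lambda\|x-L\|}=\EE_\theta\,e^{-\Phi(\theta,L)-\lambda\|x-L\|}\ge e^{-\Phi(\theta,x)-\lambda\Delta(x)-C}\,\EE_\theta\,e^{-2\lambda\|L-g\|}.$$
By Lemma \ref{ball} in the Appendix, the last expectation is at least $\exp(-CT^{1/3})$. Lemma \ref{regret} then gives
$$G(x)/q(x)\le e^{CT^{1/3}+\lambda\Delta(x)}\,\EE G .$$

\step2 We square this inequality and integrate it under $\QQ$. For any $\theta$ with $|\theta_k|\le2\lambda$, bounding the maximum by a sum gives
$$\EE_\theta\,e^{2\lambda\Delta(L)}\le Cn\,\EE\exp\bigl(4\lambda\sup\nolimits_{t\le1}|L_t|\bigr)\le CT .$$
Hence $V_\QQ(G)\le CTe^{CT^{1/3}}$, and the theorem follows.
\end{proof}

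\subsection{Euler schemes}
The same measure works for equations driven by the small noise $L_{Tt}/T$, $t\in[0,1]$. Let $b$ and $a$ be bounded Lipschitz coefficients, in any dimension, and consider the scheme with a fixed initial value
$$U_k=U_{k-1}+\frac1n\,b(U_{k-1})+\frac1T\,a(U_{k-1})(L_{t_k}-L_{t_{k-1}}),\qquad1\le k\le n .$$

\begin{corollary}
Suppose that $L_1$ has exponential moments of all orders. There are $\lambda$ and $C$, depending only on $a$, $b$ and the law of $L_1$, with the following property. If $|f|\le1$ and $f$ is $1$-Lipschitz for the maximum norm, then \eqref{Q} satisfies $V_\QQ(e^{Tf(U)})\le\exp(CT^{1/3})$.
\end{corollary}
\begin{proof}
Let $\Omega_R=\{x:x_0=0,\ \sum_k|x_{t_k}-x_{t_{k-1}}|\le RT\}$. By the exponential Markov inequality, we can fix $R$ such that $\PP(L\notin\Omega_R)\le e^{-4T}$. Let $U$ and $U'$ be driven by $x$ and $x'$ in $\Omega_R$. The total variation of $a(U')$ is bounded by a constant. Summation by parts gives
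$$|U_k-U_k'|\le\frac CT\|x-x'\|+C\sum_{i\le k}|U_{i-1}-U_{i-1}'|\Bigl(\frac1n+\frac{|x_{t_i}-x_{t_{i-1}}|}T\Bigr),$$
where the norm may be taken over the grid. By Gronwall's lemma, $Tf(U)$ is $\lambda$-Lipschitz on $\Omega_R$ for some $\lambda$ independent of $T$ and $f$. Extend it to a $\lambda$-Lipschitz function $F$ of the grid values with $|F|\le T$.

Put $G=e^{Tf(U)}$. Then $\EE G\ge e^{-T}$ and $\EE e^F\le\EE G+e^{-3T}\le2\EE G$. Lemma \ref{regret} with $\theta=0$ gives $q\ge e^{-CT^{1/3}}$. By Theorem \ref{thE},
\[\EE[G^2/q]\le\EE[e^{2F}/q]+e^{CT^{1/3}-2T}\le5e^{CT^{1/3}}(\EE G)^2 .\qedhere\]
\end{proof}

\subsection{Complexity Analysis}
\begin{theorem}
For every non-deterministic L\'evy process satisfying \eqref{mom} and all large $T$,
$$\exp(cT^{1/3})\le N(\mathcal L_\lambda)\le\exp(CT^{1/3}).$$
\end{theorem}
\begin{proof}
The upper bound follows from Theorem \ref{thE} and \eqref{cheb}. For the lower bound, choose a unit vector $v$ in the range of the covariance matrix of $L_1$. Let $k=\lfloor c_0T^{1/3}\rfloor$ and $\tau=T/k$. For $\omega\in\{-1,1\}^k$, put
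$$\zeta_i(x)=v\cdot(x_{i\tau}-x_{(i-1)\tau}-\EE L_\tau),\qquad G_\omega(x)=\exp\Bigl(\frac\lambda2\bigl(\min_i\omega_i\zeta_i(x)\bigr)_+\Bigr).$$
These payoffs and $G_0=1$ belong to $\mathcal L_\lambda$. At each path, at most one $G_\omega$ differs from $G_0$. By independence and \eqref{anti} below,
$$\EE G_\omega\ge c_2^k\exp\bigl(\tfrac12\lambda c_1\sqrt{T/k}\bigr).$$
If $c_0$ is small enough, this exceeds $5$ for large $T$. Lemma \ref{needle} gives $N(\mathcal L_\lambda)\ge2^{k-1}$.
\end{proof}

Thus, in the worst case over $\mathcal L_\lambda$, learning the change of measure from the payoff can improve on \eqref{Q} only through the constant in the exponent.

\section{Conclusion}\label{concl}
For monotone payoffs and for log-Lipschitz payoffs, a change of measure chosen without looking at the payoff is close to optimal among all algorithms. Three limitations remain.

First, the exponents in Theorem \ref{thlow} differ by a factor $\sqrt{\log n}$. We do not know whether $\Lambda^2$ can be replaced by a multiple of $\Lambda$ in Lemma \ref{above}, which would close this gap. Second, Theorem \ref{thIS} gives no gain unless $\log V$ is large compared with $\log^2n$. It therefore does not replace the methods of \cite{CBRZ} for probabilities that decay like a power of $n$. Third, the constants have not been optimized, and the practical performance of the two samplers has not been tested.

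\section{Appendix}
We prove the small ball estimate used in Section \ref{RE}, by a standard block argument. Let $\mathcal V$ be the range of the covariance matrix of $L_1$.

\begin{lemma}\label{ball}
Assume \eqref{mom}. Let $|\theta_k|\le\lambda$ for all $k$, and $M_t=L_t-\EE_\theta L_t$. There are constants $c_1,c_2>0$ such that, for every unit vector $v\in\mathcal V$, $\tau\ge1$ and $0\le s\le T-\tau$,
\begin{equation}\label{anti}
\PP_\theta\bigl(v\cdot(M_{s+\tau}-M_s)\ge c_1\sqrt\tau\bigr)\ge c_2 .
\end{equation}
Moreover, $\PP_\theta(\|M\|\le CT^{1/3})\ge\exp(-CT^{1/3})$.
\end{lemma}
\begin{proof}
The Esscher transforms are equivalent to $\PP$. So $M$ takes its values in $\mathcal V$, and the Hessian of $\kappa$ is positive definite on $\mathcal V$. By continuity, this holds uniformly on the ball of radius $\lambda$, where the derivatives of $\kappa$ up to order four are also bounded. Hence $Y=v\cdot(M_{s+\tau}-M_s)$ is centered, with $c\tau\le\EE_\theta Y^2\le C\tau$ and $\EE_\theta Y^4\le C\tau^2$. By H\"older's inequality,
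$$\EE_\theta Y_+=\tfrac12\EE_\theta|Y|\ge\tfrac12(\EE_\theta Y^2)^{3/2}(\EE_\theta Y^4)^{-1/2}\ge2c_1\sqrt\tau .$$
The Paley--Zygmund inequality for $Y_+$ gives \eqref{anti}.

Cut $[0,T]$ into $k=\lceil T^{1/3}\rceil$ intervals of length $\tau=T/k$. By Doob's inequality, there is $C_1$ such that
$$\PP_\theta\Bigl(\sup_{t\le\tau}|M_{s+t}-M_s|>C_1\sqrt\tau\Bigr)\le c_2/2 .$$
Suppose that $M_s=y$ at the beginning of an interval. Apply \eqref{anti} with $v=-y/|y|$, or with any $v$ if $y=0$. With conditional probability at least $c_2/2$, the process moves by at most $C_1\sqrt\tau$ during the interval, and
$$|M_{s+\tau}|^2\le|y|^2-2c_1\sqrt\tau\,|y|+C_1^2\tau .$$
On this event, $|M_{s+\tau}|\le|y|$ if $|y|\ge C_1^2\sqrt\tau/(2c_1)$. Otherwise $|M_{s+\tau}|\le R\sqrt\tau$, where $R=C_1^2/(2c_1)+C_1$. By induction over the intervals, $\|M\|\le(R+C_1)\sqrt\tau$ with probability at least $(c_2/2)^k$. Since $\sqrt\tau\le T^{1/3}$, the proof is complete.
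\end{proof}

\end{document}
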